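\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Measures in Diffraction Spectra]{On the Measures Which Occur in Diffraction Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which positive measures $\sigma$ on $\R^d$ can be part of the diffraction of a translation bounded measure. If $\sigma$ has no arithmetic resonances, for instance if it is carried by rationally independent points, we prove that this happens exactly when $\sigma$ satisfies a logarithmic Fourier restriction inequality. A multiple of $\sigma$ is then part of the diffraction of a Delone set. For arbitrary $\sigma$, of any spectral type, the same inequality characterizes the patterns which can still occur after every small displacement. It follows that the visible Bragg peaks of any structure in a ball of radius $N$ can be indexed by $O(\log N)$ vectors, and that some positive and positive definite measure is not an autocorrelation.
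\end{abstract}
\maketitle

\section{Introduction}

Crystallographers index the peaks of a diffraction diagram by integer combinations of a few vectors: three for a periodic crystal, six for an icosahedral quasicrystal. For lattices and model sets this arithmetic is built into the model. One would like to know how much of it is forced, and more generally which diagrams can be produced by any distribution of matter at all.

In the usual framework \cite{Hof}, \cite{BG}, matter is a complex measure $\omega$ on $\R^d$ which is translation bounded, that is
$$\|\omega\|:=\sup_x|\omega|(x+[0,1]^d)<\infty \,.$$
An autocorrelation $\gamma$ of $\omega$ is a vague limit of $|A_n|^{-1}\omega|_{A_n}*\widetilde{\omega|_{A_n}}$ along a van Hove sequence, and the positive measure $\hg$ is a diffraction measure of $\omega$. Its atoms are the Bragg peaks. We call a positive Radon measure $\sigma$ {\bf attainable} if $\sigma\leq\hg$ for some diffraction measure $\hg$. Thus an attainable pattern may be accompanied by further scattering, such as satellite peaks.

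When the support of $\omega$ lies in a model set, $\hg$ is strongly constrained. Strungaru \cite{St1} showed that its pure point and continuous parts are then strongly almost periodic, and that each Bragg peak recurs with nearly the same intensity along a relatively dense set; see \cite{St2} for the finer spectral components. Kalugin and Katz \cite{KK} found constraints on the amplitudes under finite local complexity.

Without assumptions on the support, the known results point the other way. Lenz and Moody \cite{LM} showed that every positive symmetric pure point measure which is the Fourier transform of a measure is the diffraction of an abstract stationary process. These processes need not consist of measures \cite{TB}. Terauds \cite{Te} studied when all the solutions are measures, which leaves the question of when at least one is. For mixed spectrum the inverse problem is recorded as open in \cite{GB}. Particular patterns have been realized, such as a single sphere \cite{BKM}, or spectra which are very small near the origin \cite{Bj}. To our knowledge, no obstruction was known which prevents a translation bounded positive definite measure from being an autocorrelation.

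We find such an obstruction, and we show that for patterns in general position it is the only obstruction to being attainable. Write $e(u)=\exp(2\pi iu)$. A {\bf test set} is a Borel set $E$ of positive volume which lies in a translate of $[0,1]^d$. Put
$$p_E(k)=\frac1{|E|}\int_Ee(k\cdot t)\,dt \,,\qquad \ell(E)=1+\log\frac1{|E|} \,.$$
We call $\sigma$ {\bf log-bounded} if
$$\kappa(\sigma):=\sup_{E}\frac{1}{\ell(E)}\int|p_E|^2\,d\sigma<\infty \,,$$
the supremum being over all test sets. An {\bf $\epsilon$-displacement} of $\sigma$ is its image under a Borel map which moves no point by more than $\epsilon$. Kronecker measures and non-resonant measures are defined in Section \ref{nonres}. Both classes contain all pure point measures with rationally independent atoms, as well as some singular continuous measures. Our main result is:

\medskip
\noindent{\bf Theorem \ref{main}} Let $\sigma$ be a positive Radon measure on $\R^d$, and $\epsilon>0$.
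\begin{itemize}
\item[i)] If $\sigma$ is log-bounded, then some Delone set has diffraction $\hg\geq c\sigma$ with $c>0$.
\item[ii)] If $\sigma$ is non-resonant, then it is attainable if and only if it is log-bounded.
\item[iii)] All $\epsilon$-displacements of $\sigma$ are attainable if and only if $\sigma$ is log-bounded.
\item[iv)] If $\sigma$ is a Kronecker measure, then it is equal to a diffraction measure if and only if it is finite.
\end{itemize}
\medskip

A log-bounded measure has mass $O(\log N)$ in the ball $B_N$ of radius $N$ about $0$. Any brighter pattern therefore depends on arithmetic relations between its frequencies. For Bragg peaks this gives a law of rational indices which holds for every structure:

\medskip
\noindent{\bf Theorem \ref{bragg}} Let $\hg$ be a diffraction measure of a translation bounded measure $\omega$, and let $S\subset\R^d$ be countable and rationally independent. Then, with $C$ depending only on $d$:
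\begin{itemize}
\item[i)] $\hg(S\cap B_N)\leq C\|\omega\|^2\log(2+N)$.
\item[ii)] For all $\epsilon,N>0$ there are $r\leq C\|\omega\|^2\epsilon^{-1}\log(2+N)$ Bragg peaks $k_1,\dots,k_r$ such that every $k\in B_N$ with $\hg(\{k\})\geq\epsilon$ has the form $\sum h_ik_i$ with $h_i\in\{-1,0,1\}$.
\item[iii)] If $\omega\geq0$, then
$$\limsup_{N\to\infty}\frac{\hg(S\cap B_N)}{\log N}\leq d\,\hg(\{0\}) \,.$$
\item[iv)] If $\omega$ is supported in a Meyer set, then $\hg(S)<\infty$.
\end{itemize}
\medskip

The constant $d$ in iii) is attained by a pure point diffractive Delone set. We also give a positive and positive definite measure whose Fourier transform is pure point and not attainable. So the problem solved in \cite{LM} may have no solution among measures. We do not obtain a criterion for an individual resonant pattern which is not log-bounded.

The method of \cite{St1} is to dominate a given comb by an almost periodic comb coming from the cut and project scheme. For a general structure there is no such comb. Instead we pair $\omega$ with the wave formed by its own frequencies in the given set. A structure which scatters strongly at these frequencies must sit where the wave is high. Without resonances the wave behaves like a random Fourier series, whose height is limited. In the converse direction we start from a random wave and place atoms near its maxima.

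Several of our tools are classical. The analytic core is Pisier's description \cite{Pi}, \cite{MP} of the dual of the space of almost surely continuous random Fourier series, which rests on Fernique's theorem \cite{Fe}. Proposition \ref{minor} is a local form of it, and we follow the ideas of those authors. Theorem \ref{bragg} ii) is a counterpart of Chang's theorem on large Fourier coefficients in finite groups \cite{Ch}, which was shown to be sharp by Green \cite{Gr}. The use of translations to rotate phases on a Kronecker set goes back to Foia\c{s} and Str\u{a}til\u{a} \cite{FS}, and the Riesz product argument in Lemma \ref{decouple} comes from the theory of Sidon sets.

The plan is as follows. Section \ref{random} recalls the diffraction of stationary random measures. In Section \ref{logb} we relate log-bounded measures to random waves. Section \ref{nonres} contains the obstruction, and Section \ref{modul} the construction and the proof of Theorem \ref{main}. The consequences for Bragg peaks are in Section \ref{appl}.

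\section{Stationary Random Measures}\label{random}

Throughout, $Q=[0,1)^d$, $Q'=[-2,2]^d$, $e_x(k)=e(k\cdot x)$ and $\hp(k)=\int\varphi(x)e(-k\cdot x)\,dx$. The letter $C$ denotes constants which depend only on $d$. A Steinhaus variable is a random variable uniformly distributed on the unit circle $\T$.

By a {\bf stationary random measure} we mean a random complex Radon measure $\omega$ with translation invariant law and
$$A(\omega)^2:=\EE\,|\omega|(Q)^2<\infty \,.$$
Its diffraction is the unique positive translation bounded measure $\hg$ with
\begin{equation}\label{spec}
\EE\,|\omega*\varphi(0)|^2=\int|\hp|^2\,d\hg
\end{equation}
for all $\varphi\in C_c(\R^d)$ and all Schwartz functions $\varphi$; see (\cite{DVJ}, Chapter 8) and \cite{BL}. Hence $\hp\mapsto\omega*\varphi(0)$ extends to a linear isometry $Z:L^2(\hg)\to L^2(\PP)$, which turns multiplication by $e_x$ into translation by $x$. We write
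$$Z_g(x)=Z(ge_x) \,.$$
The fields $Z_g$ are jointly stationary, and $\omega*\varphi=Z_{\hp}$. By the spectral theorem, $Z(g1_{\{k\}})$ is the projection of $Z(g)$ onto the eigenfunctions with frequency $k$. By Minkowski's inequality,
\begin{equation}\label{mass}
\EE\Big(\int_Q|\omega*\varphi|\Big)^2\leq\|\varphi\|_1^2A(\omega)^2 \,.
\end{equation}

The next lemma allows us to pass between single measures and random ones.

\begin{lemma}\label{transfer}
\begin{itemize}
\item[i)] Every diffraction measure of a translation bounded measure $\omega_0$ is the diffraction of a stationary random measure $\omega$ whose samples are vague limits of translates of $\omega_0$. In particular $\|\omega\|\leq2^d\|\omega_0\|$.
\item[ii)] Let $\omega$ be a random measure with $\|\omega\|$ bounded, whose law is invariant under $a\Z^d$. Let $\hg$ be the diffraction of its translate by an independent uniform point of $aQ$. Then $\hg$ is a diffraction measure of a translation bounded measure which agrees on each cell $a(n+Q)$, $n\in\Z^d$, with some sample of $\omega$.
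\end{itemize}
\end{lemma}
\noindent{\bf Proof:} We use the standard fact that a translation bounded measure $\omega_0$ has diffraction $\hg$ along $A_n$ if and only if
\begin{equation}\label{mean}
\frac1{|A_n|}\int_{A_n}|\omega_0*\varphi|^2\longrightarrow\int|\hp|^2\,d\hg
\end{equation}
for all $\varphi\in C_c(\R^d)$, or for all $\varphi$ in a countable dense subset.

\noindent{\bf i):} The vague closure of the translates of $\omega_0$ is compact. Any limit point of the laws of $\omega_0(\cdot+x)$, with $x$ uniform in $A_n$, is invariant, and (\ref{mean}) gives (\ref{spec}).

\noindent{\bf ii):} We may take $a=1$. For $m\geq1$, cut the shell $[-2^{m+1},2^{m+1})^d\setminus[-2^m,2^m)^d$ into cubes of side $2^{\lfloor\log_2m\rfloor}$. Together with $[-2,2)^d$ these blocks partition $\R^d$. On each block $R$ let $\omega_0$ agree with an independent copy $\omega_R$ of $\omega$. The variables $\int_R|\omega_R*\varphi|^2$ are independent, are $O(|R|)$, and have mean $|R|\int|\hp|^2d\hg$. The blocks meeting $A_n=[-n,n)^d$ have side $O(\log n)$, and the points within a fixed distance of a block boundary have density zero. By Hoeffding's inequality and the Borel--Cantelli lemma, (\ref{mean}) holds almost surely for each $\varphi$. \qed

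\begin{lemma}\label{band}
Let $Z:L^2(\sigma)\to L^2(\PP)$ be a linear isometry, and let $g\in L^2(\sigma)$ vanish outside $k_0+[-R,R]^d$. Then $x\mapsto Z(ge_x)$ has a continuous version, and
$$\EE\sup_{x\in Q'}|Z(ge_x)|^2\leq\exp(8\pi dR)\,\|g\|_{L^2(\sigma)}^2 \,.$$
\end{lemma}
\noindent{\bf Proof:} Use the expansion
$$Z(ge_x)=e(k_0\cdot x)\sum_{\alpha}\frac{(2\pi ix)^\alpha}{\alpha!}\,Z\big((k-k_0)^\alpha g\big) \,.$$
The supremum over $Q'$ of the term with multi-index $\alpha$ has $L^2(\PP)$ norm at most $(4\pi R)^{|\alpha|}\|g\|/\alpha!$. A similar bound holds on every cube. \qed

We always use these continuous versions.

\section{Log-bounded Measures}\label{logb}

We first show that log-boundedness does not depend on the exact position of the mass.

\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] $\sigma(B_N)\leq C\kappa(\sigma)\log(2+N)$.
\item[ii)] An $\epsilon$-displacement of $\sigma$ is log-bounded if and only if $\sigma$ is.
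\item[iii)] If $\sigma(n+Q)=O((1+|n|)^{-d})$ for $n\in\Z^d$, then $\sigma$ is log-bounded.
\end{itemize}
\end{lemma}
\noindent{\bf Proof:} {\bf i):} For $E=[-h,h]^d$ with $h^{-1}=8\sqrt d\,(1+N)$ we have $p_E\geq1/2$ on $B_N$.

\noindent{\bf ii):} Translating $E$ does not change $|p_E|$, so let $E\subset[0,1]^d$. For a Borel function $u:E\to[0,1]$ put $q_u(k)=\int_Eu(t)e(k\cdot t)\,dt$. We have $u=\int_0^11_{\{u>s\}}\,ds$, and $x^2(1+\log\frac1x)$ increases on $(0,1]$. Therefore
$$\|q_u\|_{L^2(\sigma)}\leq|E|\sqrt{\kappa(\sigma)\ell(E)} \,.$$
If $|k'-k|\leq\epsilon$, the power series of $e((k'-k)\cdot t)$ gives
$$|q_1(k')|\leq\sum_\alpha\frac{(2\pi\epsilon)^{|\alpha|}}{\alpha!}\,|q_{t^\alpha}(k)| \,.$$
Let $\sigma'$ be the image of $\sigma$ under a displacement $\Phi$. Taking $k'=\Phi(k)$ and norms in $L^2(\sigma)$, we get $\kappa(\sigma')\leq\exp(4\pi d\epsilon)\kappa(\sigma)$. Exchanging $k$ and $\Phi(k)$ gives $\kappa(\sigma)\leq\exp(4\pi d\epsilon)\kappa(\sigma')$.

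\noindent{\bf iii):} By ii) we may assume that $\sigma$ is carried by $\Z^d$. The points with $|n|^d\leq1/|E|$ contribute $O(\ell(E))$ to $\int|p_E|^2d\sigma$, since $|p_E|\leq1$. The others contribute $O(1)$, since $\sum_n|p_E(n)|^2=1/|E|$. \qed

\medskip
For a test set $E$ and a continuous function $X$ we put
$$M_EX(x)=\frac1{|E|}\int_EX(x+t)\,dt \,.$$
This operator multiplies the wave $e(k\cdot x)$ by $p_E(k)$. The next lemma is the source of the logarithm.

\begin{lemma}\label{average}
Let $X_1,\dots,X_m\in C(Q')$, let $z_1,\dots,z_m$ be independent Steinhaus variables and let $E\subset[-1,1]^d$ be a test set. Then
$$\EE\sup_Q\Big|M_E\sum_jz_jX_j\Big|^2\leq C\ell(E)\sum_j\sup_{Q'}|X_j|^2 \,.$$
\end{lemma}
\noindent{\bf Proof:} Normalize the last sum to be $1$ and put $X=\sum z_jX_j$. The multinomial theorem gives $\EE|X(y)|^{2n}\leq n!$. So $V=\int_{Q'}\exp(|X|^2/2)$ satisfies $\EE V\leq2\cdot4^d$. By Jensen's inequality, $\exp(|M_EX|^2/2)\leq V/|E|$ on $Q$. Take logarithms and then expectations. \qed

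\medskip
We now attach random waves to a positive Radon measure $\sigma$. Let $S$ be its set of atoms, $\sigma_k=\sigma(\{k\})$, and let $\sigma_c$ be its continuous part. Let $(z_k)_{k\in S}$ be independent Steinhaus variables. Independently, let $W^c$ be a linear isometry from $L^2(\sigma_c)$ onto a space of centered, circularly symmetric complex Gaussian variables. Put
$$W(b)=\sum_{k\in S}b(k)\sqrt{\sigma_k}\,z_k+W^c(b) \,,\qquad W_b(x)=W(be_x) \,.$$
Then $W$ is a linear isometry on $L^2(\sigma)$. Its law does not change if all $b$ are multiplied by the same function of modulus one. In particular the fields $W_b$ are jointly stationary.

Let $\cB$ be the space of bounded Borel functions of bounded support which vanish at all but finitely many atoms. It is dense in $L^2(\sigma)$. We fix $D=[0,\frac14]^d$ and put
$$h(b)=\EE\max_{t\in D}\big(\re W_b(t)\big)_+ \,.$$

We need the majorizing measure theorem \cite{Ta}, which for stationary processes is due to Fernique \cite{Fe}.

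\begin{theorem}\label{mm}
Let $(G_t)_{t\in D}$ be a centered real Gaussian process with continuous paths, and let $B(t,r)=\{s\in D:\EE|G_s-G_t|^2\leq r^2\}$. There is a probability measure $m$ on $D$ such that, with $K$ an absolute constant,
$$\int_0^\infty\sqrt{\log\frac1{m(B(t,r))}}\;dr\leq K\,\EE\max_DG\qquad\mbox{for all }t\in D \,.$$
\end{theorem}

\begin{prop}\label{minor}
If $\sigma$ is log-bounded, then for all $b\in\cB$
$$\int|b|\,d\sigma\leq C\sqrt{\kappa(\sigma)}\;h(b) \,.$$
\end{prop}
\noindent{\bf Proof:} The fields attached to $b1_S$ and $b1_{S^c}$ are independent and centered. By Jensen's inequality, $h(b)\geq h(b1_S)$ and $h(b)\geq h(b1_{S^c})$. So we may assume that $b$ vanishes on $S$ or off $S$, and that $\|b\|=1$, all norms being in $L^2(\sigma)$.

Put $\rho(t)=\|b(e_t-1)\|$ and
$$E(r)=\{t\in[-\tfrac14,\tfrac14]^d:\rho(t)\leq r\} \,,\quad E_j=E(2^{1-j}) \,,\quad J=\sum_{j\geq0}2^{-j}\sqrt{\ell(E_j)} \,.$$
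As $b$ has bounded support, $\rho(t)=O(|t|)$, and hence $J<\infty$. We compare both sides of the inequality with $J$.

\smallskip
\noindent{\it Step 1.} Let $p_j=p_{E_j}$, $p_{-1}=0$ and $b_j=b(p_j-p_{j-1})$. Minkowski's inequality gives $\|b(1-p_j)\|\leq2^{1-j}$. Thus $bp_j^2\to b$ in $L^2(\sigma)$, and
\begin{equation}\label{chain}
b=\sum_{j\geq0}b_j(p_j+p_{j-1}) \,,\qquad\|b_j\|\leq6\cdot2^{-j} \,.
\end{equation}
By Cauchy--Schwarz, $\int|b|\,d\sigma\leq12\sqrt{\kappa(\sigma)}\,J$.

\smallskip
\noindent{\it Step 2.} Let $G$ be the circularly symmetric stationary Gaussian field with spectral measure $|b|^2\sigma$. We claim that
\begin{equation}\label{gauss}
J\leq C\,\EE\max_D|G| \,.
\end{equation}
The increments of $\re G$ have variance $\rho(t-s)^2/2$. Let $m$ be given by Theorem \ref{mm} for $\re G$, and put $m_r(t)=m\{s:\rho(t-s)\leq r\}$. By Fubini's theorem, the average of $m_r$ over $D$ is at most $4^d|E(r)|$. The function $\sqrt{1+\log(1/x)}$ is convex and decreasing on $(0,1]$, so
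$$\sqrt{\ell(E(r))}\leq C+\frac1{|D|}\int_D\sqrt{\log\frac1{m_r(t)}}\;dt \,.$$
Integrating over $0<r<2$ gives $J\leq C(1+\EE\max_D\re G)$. Since $\EE|G(0)|$ is a positive absolute constant, (\ref{gauss}) follows.

\smallskip
\noindent{\it Step 3.} We show that $J\leq C\,\EE\max_D|W_b|$. If $b$ vanishes on $S$, this is (\ref{gauss}). Otherwise we can write $G$ as a finite sum
$$G(t)=\sum_kb(k)\sqrt{\sigma_k}\,r_kz_k\,e(k\cdot t) \,,$$
where the $r_k$ are independent copies of the modulus $r$ of a standard complex Gaussian, independent of the $z_k$. Split $G=G'+G''$ according to whether $r_k\leq L$ or $r_k>L$. By convexity and the symmetry of the $z_k$,
$$\EE\max_D|G'|\leq L\,\EE\max_D|W_b| \,.$$
Let $G''_j$ be defined as $G''$, with $b_j$ in place of $b$. By (\ref{chain}) we have $G''=\sum_j(M_{E_j}+M_{E_{j-1}})G''_j$, where $M_{E_{-1}}=0$. Applying Lemma \ref{average} conditionally on the $r_k$, we get
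$$\EE\max_D|G''|\leq C\big(\EE\,r^21_{\{r>L\}}\big)^{1/2}J \,.$$
For $L$ large, depending only on $d$, this term is absorbed by the left side of (\ref{gauss}), and the claim follows.

\smallskip
Finally, $|W_b|\leq\sum_{\zeta^4=1}(\re\zeta W_b)_+$, and each $\zeta W_b$ has the law of $W_b$. Hence $\EE\max_D|W_b|\leq4h(b)$. \qed

\section{Non-resonant Measures}\label{nonres}

\begin{defi}
A positive Radon measure $\sigma$ is a {\bf Kronecker measure} if, for each bounded Borel set $B$, every Borel function of modulus one is a limit in $L^2(\sigma|_B)$ of characters $e_x$.

A set is {\bf dissociated} if no non-trivial finite combination of its distinct elements with coefficients in $\{-1,0,1\}$ vanishes.

We call $\sigma$ {\bf non-resonant} if it is a Kronecker measure or is carried by a countable dissociated set.
\end{defi}

By Kronecker's theorem, a pure point measure with rationally independent atoms is a Kronecker measure. So is every measure on a compact Kronecker set, which gives singular continuous examples. Both properties of $\sigma$ depend only on its null sets.

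In this section $\omega$ is a stationary random measure with diffraction $\hg$. We first show that its waves with non-resonant frequencies can be given independent phases.

\begin{lemma}\label{decouple}
Let $B$ be a bounded Borel set with a Borel partition $P_1,\dots,P_m$, and let $g$ be a bounded Borel function which vanishes off $B$. Put $X=Z_g$ and $X_j=Z_{g1_{P_j}}$. Let $z_j$ be Steinhaus variables, independent of each other and of $\omega$.
\begin{itemize}
\item[i)] If $\hg|_B$ is a Kronecker measure, then $X$ and $\sum z_jX_j$ have the same law in $C(Q')$.
\item[ii)] If $B$ is dissociated and the $P_j$ are single points, then every continuous seminorm $q$ on $C(Q')$ satisfies $\EE\,q(X)^2\leq4\,\EE\,q(\sum z_jX_j)^2$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof:} {\bf i):} Fix the $z_j$, and choose $x_n$ with $e_{x_n}\to\sum z_j1_{P_j}$ in $L^2(\hg|_B)$. By Lemma \ref{band}, $X(\cdot+x_n)=Z_{ge_{x_n}}$ converges in probability to $\sum z_jX_j$ in $C(Q')$. Each $X(\cdot+x_n)$ has the law of $X$.

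\noindent{\bf ii):} Let $P_j=\{k_j\}$, so that $X(\cdot+y)=\sum e(k_j\cdot y)X_j$. For each $y$ the product
$$R(y,z)=\prod_j\big(1+\re(z_je(-k_j\cdot y))\big)$$
is a probability density on $\T^m$, under which $z_j$ has mean $e(k_j\cdot y)/2$. By Jensen's inequality and stationarity,
$$\EE\,q(X)^2=\EE\,q(X(\cdot+y))^2\leq4\int_{\T^m}R(y,z)\;\EE\,q\Big(\sum z_jX_j\Big)^2dz \,.$$
As $B$ is dissociated, the trigonometric polynomial $R(\cdot,z)$ has mean value $1$. Averaging over $y$ proves the claim. \qed

\begin{theorem}\label{nec}
Let $S$ be a Borel set such that $\hg|_S$ is non-resonant. Then
$$\kappa(\hg|_S)\leq CA(\omega)^2 \,.$$
\end{theorem}
\noindent{\bf Proof:} In the Kronecker case, let $B$ be a bounded Borel subset of $S$, partitioned by the cubes $n+Q$. In the other case, let $B$ be a finite set of atoms of $\hg|_S$, partitioned into points. Let $E\subset[0,1]^d$ be a test set. It suffices to prove that
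$$v^2:=\int_B|p_E|^2\,d\hg\leq CA(\omega)^2\ell(E) \,.$$

Put $g=1_B\overline{p_E}$ and $F=M_EZ_g=Z_{1_B|p_E|^2}$. By Lemmas \ref{decouple}, \ref{average} and \ref{band}, in this order,
$$\EE\sup_Q|F|^2\leq C\ell(E)\sum_j\EE\sup_{Q'}|X_j|^2\leq C\ell(E)v^2 \,.$$
Let $\varphi\in C_c(\R^d)$ be non-negative with integral $1$. As $Z$ is an isometry,
\begin{equation}\label{pair}
\int_B\hp\,|p_E|^2\,d\hg=\EE\int_Q(\omega*\varphi)\,\overline F \,.
\end{equation}
By (\ref{mass}) and Cauchy--Schwarz, the right side has modulus at most $CA(\omega)\sqrt{\ell(E)}\,v$. When the support of $\varphi$ shrinks to $0$, the left side tends to $v^2$. \qed

\medskip
If there are no resonances in the whole diffraction, more can be said.

\begin{prop}\label{finite}
If $\hg$ is a Kronecker measure, then $\hg(\R^d)\leq CA(\omega)^2$.
\end{prop}
\noindent{\bf Proof:} Fix a Schwartz function $\chi$ such that $\widehat\chi$ has compact support and equals $1$ on $[-1,1]^d$. Let $\varphi(x)=N^d\chi(Nx)$ and $X=\omega*\varphi=Z_{\hp}$. For $n\in\Z^d$ put $X_n=Z_{\hp1_{n+Q}}$; only finitely many of these are non-zero. The field $H=(\sum|X_n|^2)^{1/2}$ is stationary, and
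$$\EE H(0)^2=\int|\hp|^2d\hg\geq\hg(B_N) \,.$$
By Khintchine's inequality, $H(x)$ is at most a constant times the average of $|\sum z_nX_n(x)|$ over the $z_n$. So Lemma \ref{decouple} i) and (\ref{mass}) give
$$\EE\Big(\int_QH\Big)^2\leq C\,\EE\Big(\int_Q|X|\Big)^2\leq CA(\omega)^2 \,.$$
Each $X_n$ is unchanged by convolution with $\chi(x)e(n\cdot x)$. By Minkowski's inequality, $H(0)\leq\int|\chi(-y)|H(y)\,dy$. Cutting this integral into unit cubes and using stationarity, we get $\EE H(0)^2\leq C\,\EE(\int_QH)^2$. Now let $N\to\infty$. \qed

\section{Modulated Lattices}\label{modul}

We return to a positive Radon measure $\sigma\neq0$, its set of atoms $S$ and the waves $W_b$ of Section \ref{logb}. In each cell of a lattice we will place at most one movable atom, whose position is read off from the waves.

Let $D_*$ be $D$ together with an isolated point $*$, which stands for a vacancy. Every function on $\R^d$ is given the value $0$ at $*$. Choose $b_1,b_2,\ldots\in\cB$ such that, for each $n\in\N$, those which vanish off $B_n$ are dense in $L^2(\sigma|_{B_n})$. Put
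$$Y=(W_{b_i})_{i\in\N}\in C(\R^d)^{\N} \,,$$
and let $\xi\in\R/\Z$ be uniform and independent of $W$. A {\bf position} is a random variable $T=\tau(Y,\xi)$, where $\tau$ is a Borel map into $D_*$.

\begin{prop}\label{select}
If $\sigma$ is log-bounded, there are $c_0>0$ and a position $T$ such that
$$\EE\,W_b(T)=c_0\int b\,d\sigma\qquad\mbox{for all }b\in\cB \,.$$
\end{prop}
\noindent{\bf Proof:} By Proposition \ref{minor} there is $c_0>0$ with $c_0\int|b|\,d\sigma\leq h(b)$ on $\cB$.

Let $\Pi$ be the set of probability measures on $C(\R^d)^\N\times D_*$ whose first marginal is the law of $Y$. It is convex and weakly compact. By disintegration, each element of $\Pi$ is the law of $(Y,T)$ for some position $T$. The function $(y,t)\mapsto y_i(t)$ is continuous. It is bounded by $\max_D|y_i|$, which is integrable and has the same law under all $\pi\in\Pi$. So its integral is continuous in $\pi$, and
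$$\mathcal C=\big\{(\EE\,W_{b_i}(T))_{i\in\N}:T\mbox{ is a position}\big\}$$
is a compact convex subset of $\mathbb C^\N$.

Suppose that $(c_0\int b_i\,d\sigma)_i\notin\mathcal C$. By the Hahn--Banach theorem, some finite linear combination $b$ of the $b_i$ satisfies
$$\sup_T\re\EE\,W_b(T)<c_0\re\int b\,d\sigma \,.$$
The left side equals $h(b)$, because we may choose $T$ to maximize $\re W_b$ on $D_*$. This contradicts the choice of $c_0$. Hence some $T$ satisfies the identity for all $b_i$, and by Lemma \ref{band} for all $b\in\cB$. \qed

\medskip
Given a position $T=\tau(Y,\xi)$, a number $a\in[1,2]$ and $\beta\in\R^d$, put
$$T_x=\tau\big(Y(\cdot+x),\,\xi+\beta\cdot x\big)\qquad(x\in a\Z^d) \,,$$
$$\Lambda_0=\{x+T_x:x\in a\Z^d,\ T_x\neq*\} \,,\qquad\Lambda_1=\Lambda_0\cup\big(a\Z^d+(\tfrac a2,\dots,\tfrac a2)\big) \,.$$
The set $\Lambda_1$ is Delone for any values of the $T_x$. So is $\Lambda_0$ if there are no vacancies. The laws of both sets are $a\Z^d$-invariant. Let $U\in aQ$ be uniform and independent of $W$ and $\xi$.

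\begin{lemma}\label{lattice}
Let $\Lambda$ be $\Lambda_0$ or $\Lambda_1$, and let $\hg$ be the diffraction of the stationary random measure $\delta_{\Lambda-U}$.
\begin{itemize}
\item[i)] For $b\in\cB$ and $\varphi\in C_c(\R^d)$,
$$\EE\big[W_b(U)\,\overline{\delta_\Lambda*\varphi(U)}\big]=a^{-d}\,\EE\,W_{b\overline{\hp}}(T) \,.$$
\item[ii)] If $\sigma$ is pure point, so is $\hg$.
\item[iii)] Suppose that the points of $S$, the vector $\beta$ and a basis of $a^{-1}\Z^d$ are together rationally independent. Then $\Lambda-U$ is ergodic, and
$$\hg(\{k\})=a^{-2d}\,\big|\EE\,z_ke(k\cdot T)\big|^2\qquad(k\in S) \,.$$
\end{itemize}
\end{lemma}
\noindent{\bf Proof:} {\bf i):} The fixed lattice in $\Lambda_1$ contributes nothing, since $W_b$ is centered and independent of $U$. By stationarity, the site $x\in a\Z^d$ contributes
$$\EE\big[W_b(U)\overline{\varphi(U-x-T_x)}\big]=\EE\big[W_b(U-x)\overline{\varphi(U-x-T)}\big] \,.$$
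The sum over $x$ is $a^{-d}\,\EE\int W_b(u)\overline{\varphi(u-T)}\,du$. The inner integral equals $W_{b\overline{\hp}}(T)$.

\noindent{\bf ii)} and {\bf iii):} The set $\Lambda-U$ is an equivariant function of two independent objects. The first is the uniformly distributed point
$$\big((z_ke(k\cdot U))_{k\in S},\ \xi+\beta\cdot U,\ U\big)\in\T^S\times\R/\Z\times\R^d/a\Z^d \,,$$
on which translations act by a linear flow. The second is the Gaussian part of the waves, shifted by $U$.

If $\sigma$ is pure point, the second object is absent. The linear flow has pure point spectrum, which gives ii).

Under the assumption of iii) the linear flow is ergodic. A Gaussian system with continuous spectral measure is weakly mixing, so the product is ergodic. Its eigenspace for $k\in S$ is therefore spanned by $z_ke(k\cdot U)$. The projection of $\delta_\Lambda*\varphi(U)$ onto this space has squared norm $|\hp(k)|^2\hg(\{k\})$. Computing it from i) with $b=1_{\{k\}}$ gives the formula. \qed

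\begin{theorem}\label{suff}
Let $\sigma$ be log-bounded. There are $c>0$ and a Delone set whose diffraction satisfies $\hg\geq c\sigma$, with the following properties. If $\sigma$ is pure point, so is $\hg$. If the atoms of $\sigma$ are rationally independent, or there are none, then the set is a typical sample of an ergodic point process, and $\hg(\{k\})=c\sigma(\{k\})$ at every atom $k$ of $\sigma$.
\end{theorem}
\noindent{\bf Proof:} Take $T$ from Proposition \ref{select}, let $\Lambda=\Lambda_1$, and put $c=a^{-2d}c_0^2$. By Lemma \ref{lattice} i) and Cauchy--Schwarz,
$$\sqrt c\;\Big|\int b\,\overline{\hp}\,d\sigma\Big|\leq\|b\|_{L^2(\sigma)}\|\hp\|_{L^2(\hg)} \,.$$
As $\cB$ is dense, $c\int|\hp|^2d\sigma\leq\int|\hp|^2d\hg$ for all $\varphi\in C_c(\R^d)$. Both measures are tempered, so this extends to Schwartz functions. Taking $\hp\in C_c^\infty(\R^d)$ arbitrary gives $c\sigma\leq\hg$.

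By Lemma \ref{transfer} ii), $\hg$ is the diffraction of a single set which agrees on each cell with a sample of $\Lambda_1$. Such a set is Delone. The pure point assertion is Lemma \ref{lattice} ii).

If $S$ is rationally independent, we choose $a$ and then $\beta$ outside countable sets so that Lemma \ref{lattice} iii) applies. By the ergodic theorem, almost every sample then has diffraction $\hg$. Proposition \ref{select} with $b=1_{\{k\}}$ gives $\EE\,z_ke(k\cdot T)=c_0\sqrt{\sigma_k}$, and so $\hg(\{k\})=c\sigma_k$. \qed

\medskip
We can now put the two directions together.

\begin{theorem}\label{main}
Let $\sigma$ be a positive Radon measure on $\R^d$, and $\epsilon>0$.
\begin{itemize}
\item[i)] If $\sigma$ is log-bounded, then some Delone set has diffraction $\hg\geq c\sigma$ with $c>0$.
\item[ii)] If $\sigma$ is non-resonant, then it is attainable if and only if it is log-bounded.
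\item[iii)] All $\epsilon$-displacements of $\sigma$ are attainable if and only if $\sigma$ is log-bounded.
\item[iv)] If $\sigma$ is a Kronecker measure, then it is equal to a diffraction measure if and only if it is finite.
\end{itemize}
\end{theorem}
\noindent{\bf Proof:} The case $\sigma=0$ is trivial. Part {\bf i)} is contained in Theorem \ref{suff}. Giving each point the weight $c^{-1/2}$, we see that log-bounded measures are attainable.

\noindent{\bf ii):} Let $\sigma\leq\hg$, and put $S=\{d\sigma/d\hg>0\}$. The measure $\hg|_S$ has the same null sets as $\sigma$, so it is non-resonant. By Lemma \ref{transfer} i) and Theorem \ref{nec} it is log-bounded, and $\sigma\leq\hg|_S$.

\noindent{\bf iii):} If $\sigma$ is log-bounded, so are its displacements by Lemma \ref{basic} ii), and hence they are attainable. For the converse, tile $\R^d$ by congruent cubes of diameter at most $\epsilon$. Pick one point in each cube, in such a way that these points are rationally independent, and move the mass of each cube to its point. This displacement is non-resonant and attainable. By ii) it is log-bounded, and by Lemma \ref{basic} ii) so is $\sigma$.

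\noindent{\bf iv):} Necessity follows from Lemma \ref{transfer} i) and Proposition \ref{finite}. If $s=\sigma(\R^d)$ is finite, let $k$ have law $\sigma/s$ and let $z$ be an independent Steinhaus variable. The random measure $\sqrt s\,z\,e(k\cdot x)\,dx$ is stationary with diffraction $\sigma$, and Lemma \ref{transfer} ii) applies. \qed

\begin{remark}
Theorem \ref{nec} uses only the second moment $A(\omega)$. So the criteria stay the same if we admit all locally square integrable stationary random measures, and in particular all such point processes.

Also, let $\sigma$ be pure point, and move its atoms by independent random vectors which are uniform in $B_\epsilon$. The new positions are almost surely rationally independent. So the new pattern is attainable with probability one if $\sigma$ is log-bounded, and with probability zero otherwise.
\end{remark}

\section{On the Bragg Peaks of Translation Bounded Measures}\label{appl}

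We now apply these results to an arbitrary diffraction measure.

\begin{theorem}\label{bragg}
Let $\hg$ be a diffraction measure of a translation bounded measure $\omega$, and let $S\subset\R^d$ be countable and rationally independent. Then:
\begin{itemize}
\item[i)] $\hg(S\cap B_N)\leq C\|\omega\|^2\log(2+N)$.
\item[ii)] For all $\epsilon,N>0$ there are $r\leq C\|\omega\|^2\epsilon^{-1}\log(2+N)$ Bragg peaks $k_1,\dots,k_r$ such that every $k\in B_N$ with $\hg(\{k\})\geq\epsilon$ has the form $\sum h_ik_i$ with $h_i\in\{-1,0,1\}$.
\item[iii)] If $\omega\geq0$, then
$$\limsup_{N\to\infty}\frac{\hg(S\cap B_N)}{\log N}\leq d\,\hg(\{0\}) \,.$$
\item[iv)] If $\omega$ is supported in a Meyer set, then $\hg(S)<\infty$.
\end{itemize}
\end{theorem}
\noindent{\bf Proof:} {\bf i):} Combine Lemma \ref{transfer} i), Theorem \ref{nec} and Lemma \ref{basic} i). This only requires $S$ to be dissociated.

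\noindent{\bf ii):} Choose a maximal dissociated set $\{k_1,\dots,k_r\}$ among the finitely many peaks in question. The bound on $r$ follows from the proof of i). Any further peak $k$ creates a relation in which $k$ has coefficient $\pm1$.

\noindent{\bf iii):} By Lemma \ref{transfer} i), we may assume that $\omega$ is a positive stationary random measure with $\|\omega\|\leq A_0$ for a constant $A_0$. Let $B\subset S\cap B_N$ be finite, and put
$$s^2=\sum_{k\in B}|Z(1_{\{k\}})|^2 \,,\qquad X=s^{-1}Z_{1_B} \,,$$
with $X=0$ when $s=0$. The variable $s$ is translation invariant, and $\EE s^2=\hg(B)$. Each sample of the stationary field $X$ has the form $\sum_Bc_ke(k\cdot x)$ with $\sum|c_k|^2\leq1$. By rational independence, the mean value in $x$ of $\exp(\lambda\re X)$ is
$$\prod_{k\in B}\int_\T\exp(\lambda\re(c_kz))\,dz\leq\exp(\lambda^2/4) \,.$$
By stationarity, $\EE\exp(\lambda\re X(x))$ has the same bound.

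Fix a small $\eta>0$. Let $E=[-\eta/N,\eta/N]^d$, $L=\log(1/|E|)$ and $\lambda=2\sqrt L$. Then $p_E\geq1-C\eta$ on $B_N$. The variable $V=\int_{Q'}\exp(\lambda\re X-L)$ has $\EE V\leq4^d$. By Jensen's inequality, $\exp(\lambda\re M_EX)\leq V\exp(2L)$ on $Q$. As $\log V\leq\sqrt V$, we obtain
$$\sup_Q\re M_EX\leq\sqrt L+\frac{\sqrt V}{2\sqrt L} \,.$$
Take $\varphi$ as in (\ref{pair}). Since $\omega*\varphi\geq0$,
\begin{align*}
\re\int_B\hp\,p_E\,d\hg&=\EE\Big[s\int_Q(\omega*\varphi)\re M_EX\Big]\\
&\leq\sqrt L\;\EE\big[s\,(\omega*\varphi)(0)\big]+\frac{A_0}{2\sqrt L}\,\EE\big[s\sqrt V\big] \,.
\end{align*}
As $s$ is invariant, we may replace $\omega*\varphi(0)$ by its invariant part $Z(1_{\{0\}})$. Now apply Cauchy--Schwarz and shrink the support of $\varphi$. This gives
$$(1-C\eta)\sqrt{\hg(B)}\leq\sqrt{L\,\hg(\{0\})}+\frac{2^dA_0}{\sqrt L} \,.$$
Here $L=d\log(N/2\eta)$. Let $B$ increase to $S\cap B_N$, then let $N\to\infty$, and finally $\eta\to0$.

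\noindent{\bf iv):} Fix a non-negative $\varphi\in C_c^\infty(\R^d)$ with integral $1$. For $R\geq1$ put $\varphi_{R,k}(x)=R^{-d}\varphi(x/R)e(k\cdot x)$. For a finite set $B\subset S$, formula (\ref{mean}) gives
$$\hg(B)\leq\limsup_{R\to\infty}\;\sup_y\sum_{k\in B}|\omega*\varphi_{R,k}(y)|^2 \,.$$
We bound the right side independently of $B$. By Meyer's theorem \cite{Me}, a Meyer set is covered by finitely many translates of a model set coming from a lattice $\widetilde L\subset\R^d\times\R^m$. By the triangle inequality we may assume that $\omega$ is supported in this model set. As in \cite{St1}, we dominate it by
$$\omega_g=\sum_{(x,x^*)\in\widetilde L}g(x^*)\delta_x \,,$$
where $g\in C_c^\infty(\R^m)$ is non-negative and equals $1$ on the window. Thus $\omega=w\,\omega_g$ with $|w|\leq\|\omega\|$.

The measures $\nu=\varphi_{R,0}(y-\cdot)\,\omega_g$ have mass at most some constant $C_g$. The numbers $\omega*\varphi_{R,k}(y)$ are the inner products in $L^2(\nu)$ of $w$ with the functions $e(k\cdot(x-y))$. The Gram matrix of these functions has the entries $\omega_g*\varphi_{R,k'-k}(y)$. Let $\widetilde L^0$ be the dual lattice, and $\mathcal L$ its projection to $\R^d$. Poisson summation gives
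$$\sup_y|\omega_g*\varphi_{R,k}(y)|\leq\operatorname{dens}(\widetilde L)\sum_{(l,l^*)\in\widetilde L^0}|\hp(R(l-k))|\,|\widehat g(l^*)| \,,$$
which tends to $0$ as $R\to\infty$ unless $k\in\mathcal L$. A coset of $\mathcal L$ contains at most $d+m+1$ points of $S$. So the Gram matrix has norm at most $C_g(d+m+1)+o(1)$, uniformly in $y$. The required bound is $\|\omega\|^2C_g^2(d+m+1)$. \qed

\medskip
By iv), the Delone sets in Theorem \ref{suff} cannot in general be Meyer sets. We show next that the constant in iii) is optimal.

\begin{prop}\label{sharp}
There are a Delone set with pure point diffraction $\hg$ and a countable rationally independent set $S$ such that $\hg(\{0\})=1$ and
$$\limsup_{N\to\infty}\frac{\hg(S\cap B_N)}{\log N}=d \,.$$
\end{prop}
\noindent{\bf Proof:} We choose numbers $\delta_j$, integers $q_j$ and finite sets $S_j$ inductively, starting with $\delta_1=1/8$. The expected maximum of $n$ independent centered Gaussians of variance $1/2$ is $(1+o(1))\sqrt{\log n}$. Given $\delta_j$, take $q_j\geq2$ so large that for $n=q_j^d$ this expectation is at least $m_j+2$, where
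$$m_j=(1-\tfrac1j)\sqrt{d\log q_j} \,,$$
and so large that $N_j:=2\sqrt d\,q_j/\delta_j\leq q_j^{1+1/j}$.

Let $S_j\subset B_{N_j}$ consist of $r$ frequencies close to each point of $\delta_j^{-1}\{1,\dots,q_j\}^d$. We keep all the chosen frequencies, together with a basis of $\Z^d$, rationally independent. Put
$$X_j(t)=(\#S_j)^{-1/2}\sum_{k\in S_j}z_ke(k\cdot t) \,,\qquad F_j=\frac{\delta_j}{q_j}\{0,\dots,q_j-1\}^d \,.$$
If the frequencies in each cluster were equal to its center, then $X_j|_{F_j}$ would be the unitary discrete Fourier transform of $q_j^d$ independent normalized sums of $r$ Steinhaus variables. As $r\to\infty$, this vector converges in law to independent standard complex Gaussians, and its second moments stay bounded. So for $r$ large and clusters tight enough,
$$\EE\max_{F_j}\re X_j\geq m_j+1 \,.$$
Finally choose $\delta_{j+1}\leq\delta_j/2$ so small that, for all values of the $z_k$, translations in $[0,2\delta_{j+1}]^d$ change $X_j$ by at most $1$.

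Let $t_j\in F_j$ be the first point, in a fixed order, at which $t\mapsto\re X_j(t_1+\dots+t_{j-1}+t)$ is largest. Put $T=\sum t_j\in D$. The field $X_j$ is stationary and independent of $t_1,\dots,t_{j-1}$. Hence $\EE\re X_j(T)\geq m_j$.

Let $S=\bigcup S_j$. Apply Lemma \ref{lattice} to $\Lambda_0$, with $a=1$, a suitable $\beta$, and any finite pure point measure $\sigma$ with set of atoms $S$. We get an ergodic Delone process of density $1$ with pure point diffraction, so $\hg(\{0\})=1$. By Cauchy--Schwarz,
$$\hg(S\cap B_{N_j})\geq\sum_{k\in S_j}|\EE\,z_ke(k\cdot T)|^2\geq|\EE X_j(T)|^2\geq m_j^2\geq(d-o(1))\log N_j \,.$$
Together with Theorem \ref{bragg} iii), this proves the claim for almost every sample. \qed

\medskip
We can now see that positivity and positive definiteness do not suffice in the inverse problem.

\begin{cor}\label{counter}
There is a positive, positive definite, translation bounded measure $\mu$ on $\R^d$ such that $\widehat\mu$ is pure point and not attainable. In particular, $\mu$ is not an autocorrelation of any translation bounded measure.
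\end{cor}
\noindent{\bf Proof:} Choose rationally independent points $k_n\in n+D$, $n\in\Z^d$. Let $a_n=(1+|n|)^{-2d/3}$ and
$$f_N(x)=1+2\sum_{|n|\leq N}a_n\cos(2\pi k_n\cdot x) \,.$$
The $k_n$ are uniformly separated, so the Bessel inequality
$$\int_{y+Q}\Big|\sum c_ne(k_n\cdot x)\Big|^2dx\leq C\sum|c_n|^2$$
holds for all $y$. As $\sum a_n^2<\infty$, the measures $f_N^2\,dx$ converge in the norm $\|\cdot\|$ to a positive translation bounded measure $\mu$. Their Fourier transforms are finitely supported positive measures which increase with $N$. Thus $\mu$ is positive definite, and $\widehat\mu$ is the supremum of these measures. It is pure point, and
$$\sum_{|n|\leq N}\widehat\mu(\{k_n\})\geq2\sum_{|n|\leq N}a_n \,.$$
The right side has order $N^{d/3}$. By Theorem \ref{bragg} i), no diffraction measure dominates $\widehat\mu$. \qed

\begin{remark}
We close with two examples. Let the $k_n$ be as in the last proof, and let $\alpha\geq0$. By Lemma \ref{basic} and Theorem \ref{main}, the pattern
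$$\sum_{n\in\Z^d}(1+|n|)^{-\alpha}\delta_{k_n}$$
is attainable exactly when $\alpha\geq d$, however close $k_n$ is to $n$. With $k_n=n$ it is attainable for every $\alpha\geq0$, since it is dominated by the diffraction of $\Z^d$.

Next, the points $(3^j,0,\dots,0)$, $j\in\N$, form a dissociated set of Bragg peaks of $\Z^d$. By Theorem \ref{nec} their Dirac comb is log-bounded. Move these points slightly, so that they become rationally independent, and apply Theorem \ref{suff}. We get a pure point diffractive Delone set which has about $\log_3N$ rationally independent peaks in $B_N$, all of the same intensity. So the order $\log N$ in Theorem \ref{bragg} ii) cannot be improved, even if arbitrary rational indices are allowed.
\end{remark}

\end{document}
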